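\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Skel}{\operatorname{Skel}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}
\title{Sharp upper bounds for the graded Betti numbers of balanced complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum of every graded Betti number among balanced Cohen--Macaulay complexes with prescribed color class sizes, and also among all balanced complexes. For $(d-1)$-dimensional balanced doubly Cohen--Macaulay complexes in characteristic $2$, a class containing all balanced spheres, we prove a stronger bound for the $j$th row of the Betti table. It holds for $d\geq 12j$, and it holds for all $d>2j$ up to an error term that is exponentially small in $d-2j$. This bound is attained by complexes built from Reed--Solomon codes.
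\end{abstract}

\maketitle

\section{Introduction}

The graded Betti numbers of a Stanley--Reisner ring measure the total homology of the induced subcomplexes of a given size. Migliore and Nagel \cite{MN} found sharp upper bounds for them in the case of simplicial polytopes, and Murai \cite{Mu} applied such bounds to tight triangulations. For homology spheres see \cite[Appendix D]{AH}. A $(d-1)$-dimensional complex is \emph{balanced} if its graph is $d$-colorable. Such a complex misses many edges, so one expects smaller bounds for it.

Juhnke-Kubitzke and Venturello \cite{JV} began the study of these bounds. They treated arbitrary balanced complexes, balanced Cohen--Macaulay complexes, and the linear strand of balanced normal pseudomanifolds. Their Cohen--Macaulay bounds come from lex and lex-plus-squares ideals and, as they observe, are not tight in general. They ask whether the sizes of the color classes can be used to improve the bound in the linear strand \cite[end of Section 4]{JV}. They also ask for bounds in the rows $j\geq2$ for pseudomanifolds \cite[Remark 6.6]{JV}. Later, Juhnke-Kubitzke and Nagel \cite{JN} computed the Betti numbers of certain color-squarefree ideals, and Oba \cite{Ob} proved a multigraded Lefschetz theorem with consequences for face numbers. To our knowledge, the maximal Betti numbers have not been determined.

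In this article we find the exact maxima in the first two settings of \cite{JV}. We then treat the higher rows for doubly Cohen--Macaulay complexes, and in particular for spheres. The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and recalls a construction of Bj\"orner, Frankl and Stanley \cite{BFS}.
\item Section \ref{sec:general} gives the exact maxima for arbitrary balanced complexes (Proposition \ref{prop:general}).
\item In Section \ref{sec:CM} we determine the maximum $M_{i,j}$ of $\beta_{i,i+j}$ for balanced Cohen--Macaulay complexes, for all $i$ and $j$, all color class sizes and every field (Theorem \ref{thm:CM}). We also characterize the complexes that maximize a whole row. The question about the linear strand has a negative answer.
\item Section \ref{sec:2CM} concerns doubly Cohen--Macaulay complexes in characteristic $2$. If the color classes have sizes $n_1,\dots,n_d$ and $d\geq12j$, we show that
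\[
\beta_{i,i+j}\leq M_{i,j}-\rho_{i,j}\,e_j(n_1-1,\dots,n_d-1),
\]
where $e_j$ is the elementary symmetric polynomial and $\rho_{i,j}$ is the binomial sum \eqref{eq:rho}. For $2j<d<12j$ we prove this for the last $d-2j$ entries of the row, and up to an error term for the others (Theorem \ref{thm:2CM}).
\item In Section \ref{sec:sharp} we show that this bound is attained for every $d$ and $j$ and infinitely many color class sizes (Theorem \ref{thm:sharp}), and we state what remains open.
\end{itemize}
For comparison we use the running example of \cite{JV}, which has four color classes of size three. Numbered references to \cite{JV} are to the version of November 2018.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\FF$ is a field and $[d]=\{1,\dots,d\}$. We write $[t^k]F$ for the coefficient of $t^k$ in $F$, and we set $\binom ab=0$ unless $0\leq b\leq a$. Standard facts can be found in \cite{BH,St}.

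\subsection{Algebraic background}
Let $A$ be a standard graded $\FF$-algebra, $Y=A_1$ and $m=\dim Y$. The Betti number $\beta_{i,i+j}(A)$ over the symmetric algebra of $Y$ is the dimension of the middle homology of the Koszul complex
\[
\Wedge^{i+1}Y\otimes A_{j-1}\xrightarrow{\ \partial\ }\Wedge^{i}Y\otimes A_{j}\xrightarrow{\ \partial\ }\Wedge^{i-1}Y\otimes A_{j+1}.
\]
Let $Q_{i,j}(A)$ be the cokernel of the left map and $r_{i,j}(A)$ the rank of the right map. Then
\begin{equation}\label{eq:betti}
\beta_{i,i+j}(A)=\dim Q_{i,j}(A)-r_{i,j}(A).
\end{equation}
Taking the Euler characteristic of the truncated complex gives
\begin{equation}\label{eq:euler}
r_{i,j}(A)=\sum_{k=0}^j(-1)^k\left(\binom{m}{i+k}\dim A_{j-k}-\beta_{i+k,i+j}(A)\right).
\end{equation}

\subsection{Balanced simplicial complexes}
From now on, $\Delta$ is a $(d-1)$-dimensional complex with vertex set $V=V_1\sqcup\dots\sqcup V_d$, and each face meets each \emph{color class} $V_c$ at most once. We set
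\[
n_c=|V_c|,\qquad n=|V|,\qquad m=n-d,\qquad e_j=e_j(n_1-1,\dots,n_d-1).
\]
We write $\FF[\Delta]$ for the Stanley--Reisner ring and $x_G=\prod_{v\in G}x_v$ for $G\subseteq V$. Hochster's formula states that
\[
\beta_{i,i+j}(\FF[\Delta])=\sum_{W\subseteq V,\ |W|=i+j}\dim\widetilde H_{j-1}(\Delta_W;\FF),
\]
where $\Delta_W$ is the induced subcomplex.

Let $\Gamma\supseteq\Delta$ be the complex of all sets that meet each color class at most once. It is a join of $d$ complexes of dimension $0$. Hence it is Cohen--Macaulay, and
\begin{equation}\label{eq:Gamma}
\sum_{i,j}\beta_{i,i+j}(\FF[\Gamma])\,t^{i+j}z^j=\prod_{c=1}^d\Big(1+z\sum_{k\geq2}(k-1)\binom{n_c}{k}t^k\Big).
\end{equation}

The forms $\theta_c=\sum_{v\in V_c}x_v$ are a linear system of parameters (l.s.o.p.) for $\FF[\Delta]$. We put
\[
A(\Delta)=\FF[\Delta]/(\theta_1,\dots,\theta_d),\qquad P=A(\Gamma).
\]
Choose $o_c\in V_c$ and let $V'=V\setminus\{o_1,\dots,o_d\}$. Eliminating the variables $x_{o_c}$ shows that $P$ is the quotient of $\FF[x_v:v\in V']$ by all products of two, possibly equal, variables of the same color. In particular $\dim P_j=e_j$.

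The algebra $A=A(\Delta)$ equals $P/J$ for an ideal $J$ without linear forms that is $\ZZ^d$-graded by colors. Thus $A=\bigoplus_{C\subseteq[d]}A_C$, where $A_C$ is the component whose degree is the indicator vector $\mathbf 1_C$. If $\Delta$ is Cohen--Macaulay, then $A$ and $\FF[\Delta]$ have the same graded Betti numbers, and $\dim A_j$ is the $h$-number $h_j=h_j(\Delta)$.

A Cohen--Macaulay complex is \emph{doubly Cohen--Macaulay} if deleting any vertex leaves a Cohen--Macaulay complex of the same dimension. Equivalently, the socle of its quotient by one, and then by every, l.s.o.p.\ is concentrated in degree $d$; see \cite{Ba} and \cite[Section III.3]{St}. Homology spheres over $\FF$ have this property. In the balanced case it forces $n_c\geq2$ for all $c$, because $A_d\neq0$.

For $T\subseteq[d]$, let $\Delta_T$ be the subcomplex induced on the vertices with colors in $T$. We recall two known facts with their short proofs.

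\begin{lemma}\label{lem:select}
If $\Delta$ is doubly Cohen--Macaulay, then so is $\Delta_T$.
\end{lemma}

\begin{proof}
The ring $\FF[\Delta_T]$ is the direct summand of $\FF[\Delta]$ formed by the degrees supported on $T$. So $(\theta_c)_{c\in T}$ is a regular sequence on it, and $A(\Delta_T)=\bigoplus_{C\subseteq T}A_C$. Let $0\neq f\in A_C$ with $C\subsetneq T$. Some monomial with color set $[d]\setminus C$ does not annihilate $f$. Hence neither does some variable with color in $T\setminus C$.
\end{proof}

For a subcomplex $\Sigma\subseteq\Gamma$ with vertex set $V'$, let
\[
\widehat\Sigma=\{G\in\Gamma:G\cap V'\in\Sigma\}.
\]
This construction goes back to \cite{BFS}. The complex $\widehat\Sigma$ is called a balanced squeezed complex in \cite{JN}, where it is shown to be vertex decomposable.

\begin{lemma}\label{lem:hat}
The complex $\widehat\Sigma$ is Cohen--Macaulay of dimension $d-1$, and the algebra $A(\widehat\Sigma)=P/(x_G:G\subseteq V',\,G\notin\Sigma)$ has the basis $\{x_G:G\in\Sigma\}$. If $\Sigma$ is pure of dimension $d-1$, then $\widehat\Sigma$ is doubly Cohen--Macaulay.
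\end{lemma}

\begin{proof}
The description of $A(\widehat\Sigma)$ follows from the definition. The facets of $\widehat\Sigma$ arise by completing the faces of $\Sigma$ with vertices $o_c$. So the length of $A(\widehat\Sigma)$ equals the multiplicity of $\FF[\widehat\Sigma]$, and this ring is Cohen--Macaulay. The socle of $A(\widehat\Sigma)$ is spanned by the monomials of the facets of $\Sigma$.
\end{proof}

\section{General balanced simplicial complexes}\label{sec:general}

By \cite[Theorem 3.1]{JV}, row $j$ of the Betti table of $\Delta$ is bounded by row $j$ for the skeleton $\Skel_{j-1}(\Gamma)$, which is computed in \cite[Section 3]{JV}. One correction term makes this bound exact.

\begin{proposition}\label{prop:general}
For $1\leq j\leq d$ and all $i$,
\[
\beta_{i,i+j}(\FF[\Delta])\leq\beta_{i,i+j}(\FF[\Skel_{j-1}(\Gamma)])-\sum_{k=j+1}^d\binom dk\binom{k-1}{j}\binom{n-d}{i+j-k}.
\]
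Equality holds for all $i$ if $\Delta$ is the union of $\Skel_{j-1}(\Gamma)$ and one $(d-1)$-simplex of $\Gamma$.
\end{proposition}

\begin{proof}
Let $F\in\Delta$ have $d$ vertices, let $W\subseteq V$, and put $k=|F\cap W|$. The $(j-1)$-cycles of $\Delta_W$ form a subspace of $\widetilde H_{j-1}(\Skel_{j-1}(\Gamma)_W;\FF)$. The $(j-1)$-boundaries of $\Delta_W$ include those of the simplex $F\cap W$, which form a space of dimension $\binom{k-1}{j}$. Both inclusions are equalities for the stated complex. Now apply Hochster's formula.
\end{proof}

\section{The Cohen--Macaulay case}\label{sec:CM}

Instead of passing to a lex ideal, we compare $A(\Delta)$ with $P$ directly. For $1\leq j\leq d$ define
\begin{equation}\label{eq:M}
M_{i,j}=\sum_{k=0}^j(-1)^k\binom{m}{i+k}e_{j-k}-\sum_{k=1}^j(-1)^k\beta_{i+k,i+j}(\FF[\Gamma]).
\end{equation}
By \eqref{eq:Gamma}, this is an explicit function of $n_1,\dots,n_d$. By \eqref{eq:betti} and \eqref{eq:euler}, it equals $\dim Q_{i,j}(P)$.

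\begin{theorem}\label{thm:CM}
Let $\Delta$ be a balanced Cohen--Macaulay complex over $\FF$, and let $1\leq j\leq d$. Then
\[
\beta_{i,i+j}(\FF[\Delta])\leq M_{i,j}\qquad\text{for all }i\geq0.
\]
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] equality holds for all $i$;
\item[(b)] equality holds for $i=n-d$;
\item[(c)] $h_j(\Delta)=e_j$ and $h_{j+1}(\Delta)=0$.
\end{itemize}
For every $j$ and all $n_1,\dots,n_d\geq1$, there is a balanced Cohen--Macaulay complex satisfying these conditions.
\end{theorem}

\begin{proof}
The surjection $P\to A=A(\Delta)$ is bijective in degree $1$. It therefore induces a surjection $Q_{i,j}(P)\to Q_{i,j}(A)$, and the inequality follows from \eqref{eq:betti}.

If (c) holds, then $A_j=P_j$, so this surjection is bijective. Also $r_{i,j}(A)=0$, which gives (a). Clearly (a) implies (b). We have $M_{m,j}=e_j$, while $\beta_{m,m+j}(A)$ is the dimension of the socle of $A$ in degree $j$. So (b) forces $A_j=P_j$ and $A_{j+1}=A_1A_j=0$, which is (c).

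Finally, let $\Sigma$ consist of all faces of $\Gamma$ in $V'$ with at most $j$ vertices. By Lemma \ref{lem:hat}, $\widehat\Sigma$ satisfies (c).
\end{proof}

\begin{remark}
We have $M_{i,1}=m\binom mi-\binom m{i+1}=i\binom{n-d+1}{i+1}$, which is the bound for arbitrary Cohen--Macaulay complexes. So in the linear strand no choice of color class sizes leads to an improvement.
\end{remark}

\begin{example}\label{ex:CM}
For $d=4$ and $n_1=\dots=n_4=3$ the maxima $M_{i,j}$ are:
\[
\begin{array}{r|rrrrrrrr}
j\backslash i&1&2&3&4&5&6&7&8\\\hline
1&36&168&378&504&420&216&63&8\\
2&32&294&840&1260&1128&609&184&24\\
3&16&128&556&1112&1183&712&232&32\\
4&0&0&0&81&216&216&96&16
\end{array}
\]
The bounds listed in \cite[Example 5.8]{JV} are larger throughout rows $3$ and $4$. For instance, they are $885$ and $533$ in column $3$.

In row $2$, the values $292$, $827$, $1249$, $1125$ listed there for $2\leq i\leq5$ are smaller than the values attained here. The number $294$ can be confirmed by Hochster's formula: the $4$-sets with two, three and four colors contribute $54$, $192$ and $48$. The discrepancy comes from Case 3.1(b) in the proof of \cite[Theorem 5.5]{JV}, where the quadrics $x_px_\ell$ with $p<\ell\leq q$ are not counted. Including them gives the bounds $304$, $845$, $1261$, $1128$.
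\end{example}

\section{The doubly Cohen--Macaulay case}\label{sec:2CM}

The extremal complexes of Theorem \ref{thm:CM} have $r_{i,j}=0$. In this section we bound $r_{i,j}$ from below when $\Delta$ is doubly Cohen--Macaulay over a field of characteristic $2$. Both this hypothesis and the Betti numbers depend only on the characteristic. We may therefore take
\[
\FF=\FF_2(\lambda_v,\tau_{cc'}),
\]
with indeterminates $\lambda_v$ for $v\in V$ and $\tau_{cc'}$ for distinct $c,c'\in[d]$. We set $\ell_c=\sum_{v\in V_c}\lambda_vx_v$.

\subsection{A Lefschetz lemma}
Multiplication by $\ell_b$ need not be injective on $A_C$ for $b\notin C$. It becomes injective after a deformation of the l.s.o.p.

Let $B_1,\dots,B_l,\{b\}$ be disjoint subsets of $[d]$ with union $T$. Put $\vartheta_b=\theta_b$ and
\[
\vartheta_c=\theta_c+\sum_{c'\in B_\nu\setminus\{c\}}\tau_{cc'}\ell_{c'}\qquad\text{for }c\in B_\nu.
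\]
On each facet of $\Delta_T$, the coefficient matrix of these forms specializes to the identity at $\tau=0$. By \cite[Lemma III.2.4]{St}, they are an l.s.o.p., and
\[
A'=\FF[\Delta_T]/(\vartheta_c:c\in T)
\]
is spanned by the monomials $x_G$ with $G\in\Delta_T$. The algebra $A'$ is $\ZZ^{l+1}$-graded by the blocks $B_1,\dots,B_l,\{b\}$.

The next lemma is a variant of a theorem of Oba \cite{Ob}, who uses fully generic parameters in each block. We need the parameters to lie in the span of the $\theta_c$ and $\ell_c$, so we give a proof. It follows the characteristic $2$ method of Papadakis and Petrotou \cite{PP} and of \cite{APP}, in its formulation through the Frobenius map \cite{AKOPP,HM}.

\begin{lemma}\label{lem:lef}
If $2j_\nu\leq|B_\nu|$ for all $\nu$, then multiplication by $\ell_b$ is injective on $A'_{(j_1,\dots,j_l,0)}$.
\end{lemma}

\begin{proof}
Let $f\neq0$ lie in this component. By Lemma \ref{lem:select}, there is a face $G$ such that $fx_G$ is nonzero of total degree $|T|$. All facet monomials have degree $(|B_1|,\dots,|B_l|,1)$. So $G$ contains a vertex of color $b$ and misses exactly $j_\nu$ colors of $B_\nu$.

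Let $C\subseteq T$ be the set of missed colors. Since $2j_\nu\leq|B_\nu|$, there is an injection $\pi:C\to T\setminus C$ that preserves the blocks. Let $G_1$ be the set of vertices of $G$ with color in $\pi(C)\cup\{b\}$, and let $G_2=G\setminus G_1$. Put
\[
\omega=\prod_{c\in C}\tau_{c\pi(c)}\prod_{v\in G_1}\lambda_v,\qquad
H=\ell_b\,x_{G_2}\prod_{c\in T}\vartheta_c.
\]

Write $\FF[\Delta_T]=R/I$, where $R$ is the polynomial ring on the vertices of $\Delta_T$. The ring $R$ is free over its subring of squares, and the squarefree monomials in $\lambda,\tau,x$ are a basis. Define $\Phi:R\to R$ by letting $\Phi(p)^2$ be the coefficient of $\omega$ in the expansion of $p$. Then $\Phi$ is additive and $\Phi(q^2p)=q\,\Phi(p)$. It sends a term with monomial $x^{\mathbf a}$ to a multiple of $x^{\mathbf a/2}$ if $\mathbf a$ is even, and to zero otherwise. Hence $\Phi(I)\subseteq I$, and
\begin{equation}\label{eq:Phi}
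\Phi\big(I+(\vartheta_c^2:c\in T)\big)\subseteq I+(\vartheta_c:c\in T).
\end{equation}

We claim that $\Phi(H)=x_G$. The polynomial $H$ is multilinear in the $\tau$'s, and its coefficient of $\prod_{c\in C}\tau_{c\pi(c)}$ is
\[
\ell_b\,x_{G_2}\prod_{c\in C}\ell_{\pi(c)}\prod_{c\in T\setminus C}\theta_c.
\]
This is multilinear in the $\lambda$'s, and its coefficient of $\prod_{v\in G_1}\lambda_v$ is $x_G\prod_{c\in T\setminus C}\theta_c$. The only square monomial in the last product is $x_G^2$, which proves the claim.

Now lift $f$ to $R$ and suppose that $\ell_bf\in I+(\vartheta_c:c\in T)$. Then $f^2H\in I+(\vartheta_c^2:c\in T)$. By \eqref{eq:Phi}, the element $fx_G=\Phi(f^2H)$ vanishes in $A'$, a contradiction.
\end{proof}

\subsection{Ranks of Koszul differentials}
Fix $j\geq1$ with $d>2j$. For a $j$-set $C\subseteq[d]$ let
\[
\sigma_u=\sum_{U\subseteq[d],\ |U|=u}\frac{|U\setminus C|}{|U\triangle C|},
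\]
where $0/0$ is read as $0$. This number does not depend on $C$. Define
\begin{equation}\label{eq:rho}
\rho_{i,j}=\sum_u\binom{n-2d}{i-u}\sigma_u
=\sum_{p\geq1,\ p'\geq0}\frac{p}{p+p'}\binom{d-j}{p}\binom{j}{p'}\binom{n-2d}{i-j-p+p'}.
\end{equation}

Let $A=A(\Delta)$ and $Y=A_1$. The forms $\ell_c$ span a $d$-dimensional subspace $L\subseteq Y$, and we write $\ell_U=\bigwedge_{c\in U}\ell_c$. Let $Z\subseteq A_j$ be a $\ZZ^d$-graded subspace. For $\g\in\{0,1,2\}^d$, the component of $\Wedge L\otimes Z$ of degree $\g$ is
\[
K_\g=\bigoplus_{\mathbf 1_U+\mathbf 1_C=\g,\ |C|=j}\ell_U\otimes Z_C.
\]
Let $E(\g)=\{c:g_c=1\}$. In each summand we have $E(\g)=U\triangle C$. For $b\in E(\g)$, let $K_\g^b$ be the sum of the summands with $b\in U\setminus C$. Define the \emph{excess}
\[
\ex(\g,b)=\rank(\partial|K_\g)-\dim K_\g^b,
\]
and let $\ex(\g)$ be its mean over $b\in E(\g)$. If $E(\g)=\emptyset$, then $\partial$ vanishes on $K_\g$, and we set $\ex(\g)=0$. Finally, put
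\[
X_u=\sum_{|\g|=u+j}\ex(\g),
\]
where $|\g|$ is the sum of the entries of $\g$.

\begin{lemma}\label{lem:filter}
With this notation,
\[
\rank\big(\partial|\Wedge^iY\otimes Z\big)\geq\rho_{i,j}\dim Z+\sum_u\binom{n-2d}{i-u}X_u.
\]
If $\Delta=\Gamma$, then $X_u\geq0$ for all $u$.
\end{lemma}

\begin{proof}
The summand $\ell_U\otimes Z_C$ belongs to $K_\g^b$ for exactly $|U\setminus C|$ of the $|U\triangle C|$ colors $b\in E(\g)$. Therefore
\[
\rank\big(\partial|\Wedge^uL\otimes Z\big)=\sigma_u\dim Z+X_u.
\]
Write $Y=L\oplus L'$, so that $\dim L'=n-2d$. The map $\partial$ is block triangular with respect to the exterior degree in $L'$. Its diagonal blocks consist of $\binom{n-2d}{i-u}$ copies of $\partial|\Wedge^uL\otimes Z$ for each $u$. The rank of a block triangular map is at least the sum of the ranks of its diagonal blocks, which gives the inequality.

For $b\in U$, the only term of $\partial(\ell_U\otimes f)$ without $\ell_b$ in its exterior factor is $\pm\ell_{U\setminus\{b\}}\otimes\ell_bf$. Multiplication by $\ell_b$ is injective on $P_C$ for $b\notin C$. So for $\Delta=\Gamma$ the map $\partial$ is injective on $K_\g^b$, and $\ex(\g,b)\geq0$.
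\end{proof}

From now on we take $Z=A_j$. A single excess can be negative, but Lemma \ref{lem:lef} shows that certain averages are not. Averaging over sets of colors is also the method behind the balanced lower bound theorems in \cite{GKN,JM}.

Fix $u\geq1$ and let $N=u+j$. The polynomial
\[
f_{s,k}(y)=[t^k](1+t+yt^2)^s
\]
enumerates the vectors in $\{0,1,2\}^s$ with sum $k$ by their number of entries equal to $2$. Define a linear functional $\Lambda$ on $\mathbb R[y]$ as follows: $\Lambda(y^a)$ is the mean of $\ex(\g)$ over all $\g$ with $|\g|=N$ and exactly $a$ entries equal to $2$, and it is $0$ if there is no such $\g$. Then
\begin{equation}\label{eq:Lambda}
X_u=\Lambda(f_{d,N}),\qquad\text{and}\qquad\Lambda(y^{N/2})=0\quad\text{if $N$ is even.}
\end{equation}

\begin{lemma}\label{lem:average}
If $s\geq2j$, $1\leq l\leq N$ and $s+2l-1\leq d$, then $\Lambda(f_{s,N-l})\geq0$.
\end{lemma}

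\begin{proof}
Choose disjoint blocks $B_1,\dots,B_l,\{b\}$ with $|B_1|=s$ and $|B_2|=\dots=|B_l|=2$, and let $T$ be their union. We compare the Koszul complexes of $(\ell_c)_{c\in T}$ over $A(\Delta_T)$ and over $A'$.

Both $(\theta_c)_{c\in T}$ and $(\vartheta_c)_{c\in T}$ are regular sequences on $\FF[\Delta_T]$, with the same degrees in the block grading. So the terms of the two complexes have the same dimensions in each block degree. Together with the $\ell_c$, the two sequences span the same space of linear forms. So both complexes compute the Koszul homology of $\FF[\Delta_T]$ with respect to this space. It follows that corresponding differentials have the same rank in each block degree.

Consider the block degree $(N-l,1,\dots,1)$. Let $\mathcal G$ be the set of vectors $\g$ supported on $T$ with these block sums. In this degree of the complex over $A'$, take the sum of all terms
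\[
\ell_U\otimes A'_{(j_1,\dots,j_l,0)}\qquad\text{with }b\in U\text{ and }j_1+\dots+j_l=j.
\]
Its dimension is $\sum_{\g\in\mathcal G}\dim K_\g^b$. In each term we have $2j_1\leq s$, and $j_\nu\leq1$ for $\nu\geq2$. By Lemma \ref{lem:lef} and the last paragraph of the preceding proof, $\partial$ is injective on this sum. The comparison of ranks now gives
\[
\sum_{\g\in\mathcal G}\ex(\g,b)\geq0.
\]
Average this inequality over the images of the blocks under all permutations of $[d]$. A term whose vector has $a$ entries equal to $2$ averages to $\Lambda(y^a)$. Since $\mathcal G$ is enumerated by $2^{l-1}f_{s,N-l}$, the claim follows.
\end{proof}

It remains to express $f_{d,N}$ through these polynomials. The proof of the next lemma is a computation, which we give in the appendix.

\begin{lemma}\label{lem:poly}
Let $1\leq N<2s$ and $d\geq6s$. Then $f_{d,N}$ is a nonnegative linear combination of $f_{s,0},\dots,f_{s,N-1}$, up to a multiple of $y^{N/2}$ if $N$ is even.
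\end{lemma}

\begin{proposition}\label{prop:excess}
If $u>2j$ or $d\geq12j$, then $X_u\geq0$. In all cases,
\[
X_u\geq-\left(\frac{2j+1}{d+1}\right)^{j/2}\binom du h_j.
\]
\end{proposition}

\begin{proof}
We have $X_u=0$ for $u=0$ and for $u>d$, so let $1\leq u\leq d$. Count the vectors $\g\in\{0,1,2\}^t$ with sum $N$ together with one position $c$, weighted by $2-g_c$. This gives
\[
(2t-N)f_{t,N}=t\,(2f_{t-1,N}+f_{t-1,N-1}).
\]
Let $2j\leq s\leq d$ and $2(s+1)>N$. We use this identity for $t=d,d-1,\dots,s+1$ and apply Lemma \ref{lem:average} with $l=1$ to each $f_{t-1,N-1}$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:descend}
X_u\geq\Lambda(f_{s,N})\prod_{t=s+1}^d\frac{2t}{2t-N}.
\end{equation}

{\sf Case 1:} $u>2j$. Take $s=u-1$. If $|\g|=N$ and $\g$ has fewer than $u$ nonzero entries, then $K_\g=0$. Hence $\Lambda(f_{u-1,N})=0$ and $X_u\geq0$.

{\sf Case 2:} $u\leq2j$ and $d\geq12j$. Take $s=2j$. Then $N\leq3j<2s$, and $s+2l-1\leq d$ for all $l\leq N$. Lemmas \ref{lem:average} and \ref{lem:poly}, together with \eqref{eq:Lambda}, give $X_u\geq0$.

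{\sf Case 3:} $u\leq2j$ and $d<12j$. Again take $s=2j$. The number $\Lambda(f_{2j,N})$ is the mean, over all $2j$-sets $T\subseteq[d]$, of the sum of $\ex(\g)$ over the $\g$ with $|\g|=N$ that are supported on $T$. Since $\ex(\g)\geq-\dim K_\g$, we get
\[
\Lambda(f_{2j,N})\geq-\binom{2j}{u}\binom{2j}{j}\binom dj^{-1}h_j
=-\binom du h_j\prod_{t=2j+1}^d\frac{(t-u)(t-j)}{t^2}.
\]
We insert this into \eqref{eq:descend}. As $4(t-u)(t-j)\leq(2t-N)^2$, the resulting product satisfies
\[
\prod_{t=2j+1}^d\frac{2(t-u)(t-j)}{t(2t-N)}\leq\prod_{t=2j+1}^d\Big(1-\frac{j}{2t}\Big)\leq\left(\frac{2j+1}{d+1}\right)^{j/2}.\qedhere
\]
\end{proof}

\subsection{Application: bounds for the Betti numbers}
We can now prove the main result of this section.

\begin{theorem}\label{thm:2CM}
Let $\Delta$ be a $(d-1)$-dimensional balanced complex that is doubly Cohen--Macaulay over a field $\FF$ of characteristic $2$. Let $i\geq0$, $j\geq1$ and $d>2j$. Put
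\[
\varepsilon=\begin{cases}
0&\text{if }d\geq12j\text{ or }i>n-2d+2j,\\
\big(\frac{2j+1}{d+1}\big)^{j/2}&\text{otherwise,}
\end{cases}
\]
and $\rho=\rho_{i,j}-\varepsilon\binom{n-d}{i}$. Then
\begin{equation}\label{eq:morse}
\sum_{k=0}^j(-1)^k\beta_{i+k,i+j}(\FF[\Delta])\leq\sum_{k=0}^j(-1)^k\binom{n-d}{i+k}h_{j-k}-\rho\,h_j
\end{equation}
and
\begin{equation}\label{eq:main}
\beta_{i,i+j}(\FF[\Delta])\leq M_{i,j}-\rho\,e_j.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:filter} with $Z=A_j$, and then Proposition \ref{prop:excess}. If $i>n-2d+2j$, only values $u>2j$ occur in the sum. In general, $\sum_u\binom{n-2d}{i-u}\binom du=\binom{n-d}{i}$. We obtain
\[
r_{i,j}(A)\geq\rho\,h_j.
\]
By \eqref{eq:euler}, this is \eqref{eq:morse}.

Now write $A=P/J$. The space $Q_{i,j}(A)$ is the quotient of $Q_{i,j}(P)$ by the image of $\Wedge^iY\otimes J_j$. Since $\partial$ factors through $Q_{i,j}(P)$, the dimension of this image is at least the rank of $\partial$ on $\Wedge^iY\otimes J_j$. By Lemma \ref{lem:filter}, applied to $\Gamma$ and $Z=J_j$, this rank is at least $\rho_{i,j}\dim J_j\geq\rho\dim J_j$. Therefore \eqref{eq:betti} gives
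\[
\beta_{i,i+j}(A)\leq M_{i,j}-\rho\dim J_j-\rho\,h_j=M_{i,j}-\rho\,e_j.\qedhere
\]
\end{proof}

\begin{remark}
We always have $\varepsilon\leq\exp(-(d-2j)/24)$. For a complex as in the theorem, \eqref{eq:main} also holds for the Betti numbers in characteristic $0$, by Hochster's formula and universal coefficients. For spheres, the symmetry $\beta_{i,i+j}=\beta_{n-d-i,n-i-j}$ turns \eqref{eq:main} into a bound for row $d-j$.
\end{remark}

\begin{example}\label{ex:special}
We record three special cases with $\varepsilon=0$.
\begin{itemize}
\item[(i)] For $i=1$ we have $r_{1,j}=h_{j+1}$ and $\rho_{1,j}=\frac{d-j}{j+1}$. So \eqref{eq:morse} reads $(j+1)h_{j+1}\geq(d-j)h_j$. This is the balanced generalized lower bound inequality of \cite{JM,Ob}, and \eqref{eq:morse} extends it to all homological degrees.
\item[(ii)] For $j=1$ the right-hand side of \eqref{eq:main} is
\[
\Big(\frac md-1\Big)\binom{m}{i+1}-\frac md\binom{m-d}{i+1}+m\binom{m-d}{i-1}.
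\]
When $d$ divides $n$, this is the Betti number of a stacked cross-polytopal sphere \cite[Theorem 7.7]{JV}. Thus \eqref{eq:main} is the analog, in the higher rows, of the inequality in \cite[Conjecture 7.9]{JV}.
\item[(iii)] For $i=m-1$ and all $d\geq2j+2$, the bound is
\[
\beta_{m-1,m-1+j}(\FF[\Delta])\leq\frac{j}{d-j+1}\,e_j-e_{j-1},
\]
whereas $M_{m-1,j}=me_j-e_{j-1}$. For a sphere, the left-hand side counts the minimal nonfaces with $d-j+1$ vertices. In the setting of Example \ref{ex:CM} we get $\beta_{7,8}\leq1$ instead of $63$.
\end{itemize}
\end{example}

\section{Extremal doubly Cohen--Macaulay complexes}\label{sec:sharp}

We show that the bounds of Theorem \ref{thm:2CM} are attained. The construction uses Reed--Solomon codes, that is, the orthogonal arrays of Bush \cite{Bu}.

\begin{theorem}\label{thm:sharp}
Let $j\geq1$, $d>2j$, and let $q\geq d$ be a prime power. There is a balanced complex with $n_1=\dots=n_d=q+1$ that is doubly Cohen--Macaulay over every field and satisfies \eqref{eq:morse} and \eqref{eq:main} with equality and $\rho=\rho_{i,j}$, for all $i$.
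\end{theorem}

\begin{proof}
Identify $V'$ with $[d]\times\FF_q$ and choose distinct $a_1,\dots,a_d\in\FF_q$. Let $\Sigma$ have the facets
\[
\{(c,p(a_c)):c\in[d]\},
\]
where $p$ runs over the polynomials over $\FF_q$ of degree less than $j$. By interpolation, any $j$ vertices of distinct colors lie in exactly one facet. By Lemma \ref{lem:hat}, $\widehat\Sigma$ is doubly Cohen--Macaulay, and $A=A(\widehat\Sigma)$ agrees with $P$ in degrees at most $j$. Hence $h_j=e_j$ and $\dim Q_{i,j}(A)=M_{i,j}$. By \eqref{eq:betti} and \eqref{eq:euler}, it suffices to show that $r_{i,j}(A)=\rho_{i,j}h_j$.

The module $A_{\geq j}$ is the direct sum, over the facets $F$ of $\Sigma$, of the submodules spanned by the $x_G$ with $G\subseteq F$ and $|G|\geq j$. For one such summand, we repeat the computation of Lemma \ref{lem:filter}. We take $\ell_c$ to be the variable of color $c$ in $F$, and $L'$ to be the span of the other variables of $V'$. Then $L'$ acts as zero, so the block triangular map is block diagonal.

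If $E(\g)\neq\emptyset$, then $\partial|K_\g$ is, up to signs, a coboundary map of the simplex on $E(\g)$. Its rank is the number of faces of the relevant size that avoid a fixed vertex $b$, which is $\dim K_\g^b$. So all excesses vanish, and each summand contributes $\rho_{i,j}$ times its dimension in degree $j$.
\end{proof}

In particular, for $d\geq12j$ and these color class sizes, $M_{i,j}-\rho_{i,j}e_j$ is the exact maximum of $\beta_{i,i+j}$ among balanced doubly Cohen--Macaulay complexes in characteristic $2$. The computation above also applies to the boundary of the cross-polytope, where $\Sigma$ is a single simplex. So the constant $\rho_{i,j}$ cannot be increased even for spheres. For $j\geq2$ we do not know whether large spheres attain \eqref{eq:main}.

The error term cannot be dropped in the whole range $d>2j$.

\begin{example}
The suspension of a hexagon is a balanced sphere with $d=3$ and $n=8$. It has $\beta_{3,4}=9$, while the expression in Example \ref{ex:special}(ii) equals $25/3$ for $i=3$.
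\end{example}

We have not been able to remove the error term for $2j+2\leq d<12j$, and we leave this as a question.

\begin{question}
Does Theorem \ref{thm:2CM} hold with $\varepsilon=0$ whenever $d\geq2j+2$?
\end{question}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Put $\eta=4y-1$. From $1+2t+4yt^2=(1+t)^2+\eta t^2$ we get, for all integers $a,b\geq0$,
\begin{equation}\label{eq:gamma}
2^bf_{a,b}=\sum_k\binom ak\binom{2a-2k}{b-2k}\eta^k.
\end{equation}
For a function $\phi$ on the nonnegative integers, define
\[
\langle\phi\rangle=\sum_{0\leq k\leq N/2}\phi(N-2k)\binom sk\frac{(2s-2k)!}{(N-2k)!}\,\eta^k.
\]
By \eqref{eq:gamma}, $\langle\binom zl\rangle$ is a positive multiple of $f_{s,N-l}$ for $0\leq l\leq N$, and it is zero for $l>N$. Write $\phi(z)=\sum_l\phi_l\binom zl$, and call the $\phi_l$ the \emph{Newton coefficients} of $\phi$. It suffices to find $\phi$ with $\phi_0=0$ and $\phi_1,\dots,\phi_N\geq0$ such that $\langle\phi\rangle$ is a positive multiple of $f_{d,N}$, up to a multiple of $y^{N/2}$ if $N$ is even.

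For $z=N-2k$ and $t>k$ we have
\begin{equation}\label{eq:ratio}
\binom tk(2t-2k)!=2t\,(z+2t-N-1)\binom{t-1}{k}(2t-2-2k)!.
\end{equation}
Let $D=d-s$ and $\alpha=s-(N-1)/2$, and write $(a)_h=a(a+1)\cdots(a+h-1)$. By \eqref{eq:gamma} and \eqref{eq:ratio}, $f_{d,N}$ is a positive multiple of $\langle\Pi\rangle$, where
\[
\Pi(z)=\frac{(\alpha+z/2)_D}{D!}=[w^D](1-w)^{-\alpha-z/2}.
\]
The Newton coefficients of $\Pi$ are
\[
\Pi_l=[w^D]\,(1-w)^{-\alpha}\big((1-w)^{-1/2}-1\big)^l\geq0.
\]

Next we choose a probability measure $\mu$ on $[0,1]$ and put $\chi(z)=\int\xi^z\,d\mu(\xi)$.

If $N$ is odd, let $\mu$ be the point mass at $0$. Then $\chi(z)=0$ for $z\geq1$, so $\langle\chi\rangle=0$.

If $N$ is even, let $\mu$ have density proportional to $(1-\xi^2)^{s-N/2-1}$. Then $\chi(z)$ is proportional to $\prod_{t=N/2+1}^s(z+2t-N-1)^{-1}$. By \eqref{eq:gamma} and \eqref{eq:ratio}, $\langle\chi\rangle$ is a multiple of $f_{N/2,N}=y^{N/2}$.

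In both cases $\chi_l=\int(\xi-1)^l\,d\mu$. Thus $\chi_0=1$, $\chi_l\leq0$ for odd $l$, and $\chi_l\leq1$ for even $l$. So $\phi=\Pi-\Pi_0\chi$ has the required properties, provided that
\[
\Pi_{2h}\geq\Pi_0\qquad\text{for }2\leq2h\leq N.
\]

To prove this, note that each coefficient of $(1-w)^{-1/2}$ is at least half of the preceding one. Hence $(1-w)^{-1/2}-1\geq\frac w2(1-w)^{-1/2}$ coefficientwise, and
\[
\frac{\Pi_{2h}}{\Pi_0}\geq\frac{1}{4^h}\cdot\frac{(\alpha+h)_{D-2h}}{(D-2h)!}\cdot\frac{D!}{(\alpha)_D}
=\frac{D(D-1)\cdots(D-2h+1)}{4^h\,(\alpha)_h\,(\alpha+D-h)_h}.
\]
Since $\alpha+h-1\leq s$, the right-hand side is at least
\[
\prod_{\nu=0}^{h-1}\frac{D-h-\nu}{4(s-\nu)}\cdot\frac{D-\nu}{D+s-h-\nu}.
\]
As $h<s\leq D-h$, each factor of this product is at least
\[
\frac{D-h}{4s}\cdot\frac{D-h}{D+s-2h}.
\]
The difference $(D-h)^2-4s(D+s-2h)$ equals $(s-h)^2$ at $D=5s$ and increases with $D$ for $D\geq5s$. Since $D=d-s\geq5s$, each factor is at least $1$, which completes the proof.
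\end{proof}

\end{document}
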